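\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bbeta}{{\boldsymbol \beta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\def\dd{{\,{\rm d}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[Discrete restriction for cubic paraboloids]{Discrete restriction for cubic paraboloids and other cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B05, 11L07, 11L15, 42B20}
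\keywords{Discrete restriction estimates, cubic forms, discrete Radon transforms}

\begin{abstract}
For every even $d\ge 4$ and every $p\ge 2$, we show that the extension operator
\[
Ea(\alpha,\bbeta):=\sum_{|\bn|\le N}a(\bn)e\bigl(\alpha(n_1^3+\dots+n_d^3)+\bbeta\cdot\bn\bigr)
\]
has norm of exact order
\[
N^{\frac d4-\frac d{2p}}+N^{\frac d2-\frac{d+3}p}
\]
as a map from $\ell^2(\Z^d)$ to $L^p(\T^{d+1})$. This settles, in these dimensions, the restriction problem of Henriot and Hughes for the cubic paraboloid. The critical exponent is $2+12/d$, and not $2+6/d$ as had been conjectured. Away from the critical exponent, we obtain the same upper bound for every non-singular cubic form in any number of variables. For all such forms we also determine when the associated discrete fractional Radon transform maps $\ell^p$ to $\ell^r$.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the discrete restriction problem for the cubic paraboloid. When $\bn\in\Z^d$, write $|\bn|=\max_i|n_i|$, and attach to a sequence $a\in\ell^2(\Z^d)$ the exponential sum
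\[
Ea(\alpha,\bbeta):=\sum_{|\bn|\le N}a(\bn)e\bigl(\alpha(n_1^3+\dots+n_d^3)+\bbeta\cdot\bn\bigr).
\]
Here $e(t)=e^{2\pi it}$, and $(\alpha,\bbeta)$ ranges over $\T\times\T^d$, where $\T=\R/\Z$. When $a$ is constant on the box $|\bn|\le N$, the $L^p$-norm of $Ea$ over a neighbourhood of the origin already has order at least $N^{d/2-(d+3)/p}\|a\|_{\ell^2}$. Henriot and Hughes \cite[Section 1]{HH} proposed that this is the only source of power growth. The cubic case of their conjecture runs as follows.

\begin{conjecture}\label{conj}
Whenever $p>2+6/d$, one has
\begin{equation}\label{eq:conj}
\|Ea\|_{L^p(\T^{d+1})}\lesssim N^{\frac d2-\frac{d+3}p}\|a\|_{\ell^2(\Z^d)}.
\end{equation}
Whenever $2\le p\le 2+6/d$, one has $\|Ea\|_{L^p(\T^{d+1})}\lesssim_\epsilon N^\epsilon\|a\|_{\ell^2(\Z^d)}$.
\end{conjecture}

The case $d=1$ goes back to Bourgain \cite{Bo93}. There \eqref{eq:conj} is known for $p>10$ by work of Hughes and Wooley \cite{HW}, which improved on that of Hu and Li \cite{HL} and of Lai and Ding \cite{LD}; see \cite{LW,Ma} for recent developments. For general $d$, Henriot and Hughes \cite[Theorem 1.3]{HH} proved \eqref{eq:conj} for $p>2+24/d$. For $p>2+12/d$ they proved a truncated version, in which one integrates only over the set where $|Ea|\ge N^{3d/8+\epsilon}\|a\|_{\ell^2}$. The corresponding problem for quadratic forms was solved, up to factors $N^\epsilon$, by the decoupling theorems of Bourgain and Demeter \cite{BD15,BD17} for definite and for split forms. The critical exponent for a split quadratic form in an even number $d$ of variables is $2+8/d$.

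Conjecture \ref{conj} needs to be amended as soon as $d\ge2$. Indeed, the form $n_1^3+\dots+n_d^3$ vanishes on the lattice of vectors $(m_1,-m_1,m_2,-m_2,\dots)$, in which we take the last coordinate to be $0$ if $d$ is odd. This lattice has rank $m=\lfloor d/2\rfloor$. If $a$ is the characteristic function of its points with $|\bn|\le N$, then $Ea$ is a product of $m$ Dirichlet kernels, and so
\begin{equation}\label{eq:linear}
\|Ea\|_{L^p(\T^{d+1})}\gtrsim N^{m(\frac12-\frac1p)}\|a\|_{\ell^2(\Z^d)}.
\end{equation}
Our main result, proved in Section \ref{sec:proof}, is that for even $d\ge 4$ there is no further obstruction, not even a logarithmic one.

\begin{theorem}\label{thm:main}
Suppose that $d\ge4$ and $2\le p\le\infty$. Then
\begin{equation}\label{eq:main}
\|Ea\|_{L^p(\T^{d+1})}\lesssim\Bigl(N^{\frac d4-\frac d{2p}}+N^{\frac d2-\frac{d+3}p}\Bigr)\|a\|_{\ell^2(\Z^d)}.
\end{equation}
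In particular, the estimate \eqref{eq:conj} holds for $p\ge2+12/d$. When $d$ is even, the bound \eqref{eq:main} is best possible for every $p$, and \eqref{eq:conj} fails for $2\le p<2+12/d$.
\end{theorem}

To reach the critical exponent without loss, we use a device from \cite{HW}. At the price of a factor $8N+1$, one forces a block of four variables to satisfy a linear equation of its own. The cubic expression in these variables then splits into linear factors, and its non-zero values are controlled by the divisor function. We apply this device, which for unweighted sums goes back to Weyl, to the kernel of $EE^*$. The main ingredient is to carry out the Tomas--Stein argument separately on each coset of a finite subgroup $q^{-1}\Z/\Z$ of $\T$. The kernel then has to be estimated only at fractions with the single denominator $q$, which we are free to adapt to the level set under consideration. This allows us to reach values of $|Ea|$ as small as $N^{d/4}\|a\|_{\ell^2}$, which is the height of the example \eqref{eq:linear} when $d$ is even. There are several precedents for this second step. Fractions with prime denominator are used in \cite{HL}, the Tomas--Stein argument over finite fields is due to Mockenhaupt and Tao \cite{MT}, and Chow and Dietmann \cite{CD} count large values on cosets of a finite subgroup in their work on Waring's problem.

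In Section \ref{sec:general} we estimate the kernel by the $q$-analogue of van der Corput's method instead. We thereby obtain \eqref{eq:main} for all non-singular cubic forms in any number of variables, with a logarithmic loss at the single exponent $p=2+12/d$. In Section \ref{sec:radon} we deduce sharp $\ell^p$-improving estimates for the same hypersurfaces. Two questions about the cubic paraboloid with $d\ge2$ are left open. We do not know whether the logarithm is needed when $d=2$ and $p=8$, or when $d=3$ and $p=6$. More importantly, when $d$ is odd and $2<p<2+12/d$, our upper bound exceeds the known lower bounds by a power of $N$.

The notation $X\lesssim Y$ means that $|X|\le CY$ for some constant $C$ independent of $N$ and $a$, and $X\asymp Y$ means that $X\lesssim Y\lesssim X$. Such constants may depend on the dimension, on the exponents, on $\epsilon$, and on the polynomial under discussion. Our theorems are trivial for bounded $N$, so we assume throughout the proofs that $N$ is a large integer. We write $\tau(n)$ for the number of divisors of $n$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

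\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $p_d=2+12/d$. The two terms in \eqref{eq:main} agree when $p=p_d$, and the whole of Theorem \ref{thm:main} will follow from this one case.

\begin{theorem}\label{thm:critical}
Suppose that $d\ge4$ and $\|a\|_{\ell^2(\Z^d)}=1$. Then
\[
\int_{\T^{d+1}}|Ea(\alpha,\bbeta)|^{p_d}\dd\alpha\dd\bbeta\lesssim N^3.
\]
\end{theorem}

We prepare three lemmas. The first two are needed again later, so for the moment we allow an arbitrary polynomial $\phi\in\Z[n_1,\dots,n_d]$ in place of $n_1^3+\dots+n_d^3$ in the definition of $E$. Fix a smooth even function $\omega:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Write $w(\bn)=\prod_i\omega(n_i/N)$, and define the kernel
\[
K(\alpha,\bbeta):=\sum_{\bn\in\Z^d}w(\bn)e(\alpha\phi(\bn)+\bbeta\cdot\bn).
\]
Given a sequence $a$ with $\|a\|_{\ell^2}=1$, we denote by $\mu(\lambda)$ the measure of the subset of $\T^{d+1}$ on which $|Ea|>\lambda$.

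\begin{lemma}\label{lem:coset}
Let $q\in\N$ and $\lambda>0$. If $|K(b/q,\bbeta)|\le\lambda^2/2$ whenever $1\le b<q$ and $\bbeta\in\T^d$, then
\begin{equation}\label{eq:coset1}
\lambda^2\mu(\lambda)\le 2/q.
\end{equation}
With no hypothesis on $K$, one has
\begin{equation}\label{eq:coset2}
\lambda^2\mu(\lambda)\lesssim\frac1q+\frac1{q\lambda^{16}}\sum_{b=1}^{q-1}\int_{\T^d}|K(b/q,\bbeta)|^9\dd\bbeta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\alpha\in\T$. For $b\in\Z/q\Z$, let $S_b$ be the set of $\bbeta\in\T^d$ with $|Ea(\alpha+b/q,\bbeta)|>\lambda$, and let $V=V(\alpha)$ be the sum of the measures of these $q$ sets. Then
\begin{equation}\label{eq:average}
\int_\T V(\alpha)\dd\alpha=q\mu(\lambda).
\end{equation}
Choose functions $g_b$, unimodular on $S_b$ and zero elsewhere, so that the product $g_b(\bbeta)Ea(\alpha+b/q,\bbeta)$ is non-negative. On writing $G_b(\bn)=\int g_b(\bbeta)e(\bbeta\cdot\bn)\dd\bbeta$, we have
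\[
\lambda V\le\sum_{|\bn|\le N}a(\bn)e(\alpha\phi(\bn))\sum_be(b\phi(\bn)/q)G_b(\bn).
\]
Hence, by Cauchy's inequality,
\[
\lambda^2V^2\le\sum_{\bn}w(\bn)\Bigl|\sum_be(b\phi(\bn)/q)G_b(\bn)\Bigr|^2.
\]
We expand the square as a sum over $b$ and $b'$. Since $w\le1$, Parseval's identity shows that the terms with $b=b'$ contribute at most $V$. Thus
\begin{equation}\label{eq:TS}
\lambda^2V^2\le V+\sum_{b\ne b'}\int_{S_b}\int_{S_{b'}}\Bigl|K\Bigl(\frac{b-b'}q,\bbeta-\bbeta'\Bigr)\Bigr|\dd\bbeta'\dd\bbeta .
\end{equation}
Under the first hypothesis of the lemma the final sum is at most $\lambda^2V^2/2$. Then $V\le2\lambda^{-2}$, and \eqref{eq:coset1} follows from \eqref{eq:average}.

In general, let $\Theta$ denote the sum over $b$ in \eqref{eq:coset2}. H\"older's inequality in the variables $(b',\bbeta')$ bounds the final sum in \eqref{eq:TS} by $V\cdot V^{8/9}\Theta^{1/9}$. Therefore either $V\le2\lambda^{-2}$ or $V\le2^9\lambda^{-18}\Theta$, and \eqref{eq:coset2} also follows from \eqref{eq:average}.
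\end{proof}

Next we record a standard consequence of Poisson summation.

\begin{lemma}\label{lem:complete}
Let $W$ be a smooth function supported in $[-2,2]^m$ whose derivatives of order at most $2m$ are $O(1)$. Let $\psi\in\Z[x_1,\dots,x_m]$ and $q\in\N$, and suppose that
\[
S(\bv):=\sum_{\bx\,({\rm mod}\ q)}e\bigl((\psi(\bx)+\bv\cdot\bx)/q\bigr)\lesssim q^{m/2}
\]
for all $\bv\in\Z^m$. Then, uniformly in $\bbeta\in\R^m$, one has
\[
\sum_{\bn\in\Z^m}W(\bn/N)e(\psi(\bn)/q+\bbeta\cdot\bn)\lesssim(Nq^{-1/2}+q^{1/2})^m.
\]
\end{lemma}

\begin{proof}
By Poisson summation in each residue class modulo $q$, the sum equals
\[
(N/q)^m\sum_{\bv\in\Z^m}S(\bv)\widehat W\bigl(N(\bv/q-\bbeta)\bigr).
\]
Since $\widehat W(\boldsymbol\xi)\lesssim\prod_i(1+|\xi_i|)^{-2}$, this is $O\bigl((N/q)^mq^{m/2}(1+q/N)^m\bigr)$.
\end{proof}

For the remainder of this section we take $\phi(\bn)=n_1^3+\dots+n_d^3$, so that
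\[
K(\alpha,\bbeta)=\prod_{i=1}^df(\alpha,\beta_i),\quad\text{where}\quad f(\alpha,\beta):=\sum_{n\in\Z}\omega(n/N)e(\alpha n^3+\beta n).
\]
On expanding $|f|^4$ and foliating over the value of the linear form $x_1+x_2-y_1-y_2$, one may force this value to be zero at the cost of a factor $8N+1$, as in \cite{HW}. Indeed, the function $f^2$ is a trigonometric polynomial in $\beta$ with at most $8N+1$ terms, whence
\begin{equation}\label{eq:foliate}
\sup_{\beta\in\T}|f(\alpha,\beta)|^4\le(8N+1)\int_\T|f(\alpha,\beta)|^4\dd\beta .
\end{equation}
In our estimate for this integral, it is important that the second term carries no factor $N^\epsilon$.

\begin{lemma}\label{lem:fourth}
Let $0<\sigma<1$, let $q>N$ be a prime, and suppose that $q\nmid b$. Then
\[
\int_\T|f(b/q,\beta)|^4\dd\beta\lesssim_{\epsilon,\sigma}N^{2+\epsilon}+N^3(q/N^3)^\sigma .
\]
\end{lemma}

\begin{proof}
By orthogonality, the integral is a weighted sum over the solutions of $x_1+x_2=y_1+y_2$. Write $x_1=n$, $y_1=n+h_1$ and $y_2=n+h_2$, so that $|h_1|,|h_2|\le4N$. We then have the factorization
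\[
x_1^3+x_2^3-y_1^3-y_2^3=3h_1h_2(2n+h_1+h_2).
\]
The terms with $h_1h_2=0$ contribute $O(N^2)$. In the remaining terms we sum over $n$, noting that the weight has bounded variation. With $\theta=6b/q$, we obtain
\begin{equation}\label{eq:weyl}
\int_\T|f(b/q,\beta)|^4\dd\beta\lesssim N^2+\sum_{1\le h_1,h_2\le4N}\min\{N,\|\theta h_1h_2\|^{-1}\}.
\end{equation}
By Dirichlet's theorem there are coprime integers $u$ and $r$ with $1\le r\le32N^2$ and $|r\theta-u|\le(32N^2)^{-1}$. Put $l=h_1h_2$. Then $1\le l\le16N^2$, each value of $l$ arises at most $\tau(l)\lesssim N^\epsilon$ times, and $|l\theta-lu/r|\le1/(2r)$.

When $r\nmid l$, it follows that $\|l\theta\|\ge\frac12\|lu/r\|$. These terms contribute to \eqref{eq:weyl} an amount
\[
\lesssim N^\epsilon(N^2/r+1)\,r\log(2r)\lesssim N^{2+2\epsilon}.
\]
If $r>N$, then there are at most $16N$ values of $l$ with $r\mid l$, and they contribute $O(N^{2+\epsilon})$.

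It remains to consider the terms with $r\mid l$ when $r\le N$. In this case $q\nmid6br$, so that $|r\theta-u|\ge1/q$ and
\[
\|l\theta\|=(l/r)|r\theta-u|\ge l/(rq).
\]
Since $r\mid h_1h_2$, we may write $h_1=r_1k_1$ and $h_2=r_2k_2$ with $r_1r_2=r$. The corresponding summand in \eqref{eq:weyl} is at most $N^{1-\sigma}(q/(k_1k_2))^\sigma$. These terms therefore contribute at most
\[
N^{1-\sigma}q^\sigma\sum_{r_1r_2=r}\ \sum_{k_1\le4N/r_1}\ \sum_{k_2\le4N/r_2}(k_1k_2)^{-\sigma}\lesssim N^{1-\sigma}q^\sigma\tau(r)(N^2/r)^{1-\sigma}.
\]
As $\tau(r)\lesssim r^{1-\sigma}$, this is $O(N^{3-3\sigma}q^\sigma)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
We parametrize the level $\lambda$ by a number $P>0$, writing
\begin{equation}\label{eq:param}
\lambda^2=(NP)^{d/2}\quad\text{and}\quad\Delta(P)=P^3\lambda^2\mu(\lambda).
\end{equation}
Thus $\lambda^{p_d}\mu(\lambda)=N^3\Delta(P)$. Since $|Ea|^2\le(3N)^d$, one has $\Delta(P)=0$ for $P\ge9N$. By the layer cake formula, it therefore suffices to show that
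\begin{equation}\label{eq:goal}
\int_0^{9N}\Delta(P)\,\frac{{\rm d}P}P\lesssim1.
\end{equation}
Let $c>0$ be a sufficiently small constant. We divide the range of $P$ into four parts.

When $P\le1/c$, Parseval's identity gives $\lambda^2\mu(\lambda)\le1$, and hence $\Delta(P)\le P^3$. This range contributes $O(1)$ to \eqref{eq:goal}.

Suppose next that $1/c<P\le N^{49/100}$, and choose a prime $q$ with $cNP<q\le2cNP$. When $q\nmid b$, Weil's bound asserts that the complete sum of $e((bx^3+vx)/q)$ has modulus at most $2q^{1/2}$. Since $q>N$, Lemma \ref{lem:complete} yields $f(b/q,\beta)\lesssim(cNP)^{1/2}$, with an implicit constant independent of $c$. For small enough $c$ we thus have $|K(b/q,\bbeta)|\le\lambda^2/2$. It follows from \eqref{eq:coset1} that $\Delta(P)\lesssim P^2/N$, so this range contributes $O(N^{-1/50})$.

We turn to the range $N^{3/5}\le P\le9N$. Here we put $X=cN^3(P/N)^{20/9}$ and choose a prime $q$ with $X<q\le2X$. Note that $X\ge cN^{19/9}\ge N^2$. On applying \eqref{eq:foliate} and Lemma \ref{lem:fourth} with $\sigma=9/10$, we find that whenever $q\nmid b$ one has
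\[
|f(b/q,\beta)|^4\lesssim N^4(q/N^3)^{9/10}\lesssim c^{9/10}(NP)^2,
\]
the implicit constants again being independent of $c$. So \eqref{eq:coset1} is applicable once more, and gives $\Delta(P)\lesssim(P/N)^{7/9}$. This range contributes $O(1)$.

There remains the range $N^{49/100}<P<N^{3/5}$. It contains the value $P=N^{1/2}$, at which the pointwise bounds above give no saving, so we use \eqref{eq:coset2} instead. Let $q$ be a prime with $N^2<q\le2N^2$, and suppose that $q\nmid b$. On taking $\sigma$ close to $1$ in Lemma \ref{lem:fourth}, we see that the fourth moment there is $O(N^{2+\epsilon})$. By \eqref{eq:foliate} we have $f(b/q,\beta)\lesssim N^{3/4+\epsilon}$, and hence
\begin{equation}\label{eq:ninthsup}
\int_\T|f(b/q,\beta)|^9\dd\beta\lesssim N^{23/4+\epsilon}.
\end{equation}
On average one can do better. A theorem of Wooley \cite{Wo} states that
\[
\int_{\T^2}\Bigl|\sum_{1\le x\le Y}e(\alpha x^3+\beta x)\Bigr|^9\dd\alpha\dd\beta\lesssim Y^{5+\epsilon}.
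\]
By partial summation and Minkowski's inequality, it follows that $\int_{\T^2}|f|^9\lesssim N^{5+\epsilon}$. The fractions $b/q$ with $1\le b<q$, taken over all of our primes $q$, are spaced at least $(4N^4)^{-1}$ apart. We now recall the Sobolev--Gallagher inequality, that the sum of a non-negative function $F\in C^1(\T)$ over $\delta$-spaced points is at most $\delta^{-1}\int F+\int|F'|$. Take $F(\alpha)=|f(\alpha,\beta)|^9$. Since $f$ has degree $O(N^3)$ in $\alpha$, the inequalities of H\"older and Bernstein give $\int|F'|\lesssim N^3\int F$. Consequently
\[
\sum_q\sum_{b=1}^{q-1}\int_\T|f(b/q,\beta)|^9\dd\beta\lesssim N^{9+\epsilon}.
\]
There are $\gtrsim N^2/\log N$ primes in this sum, so we may fix one for which the inner sum is $O(qN^{5+\epsilon})$. Using this bound for one factor of $K$, and \eqref{eq:ninthsup} for the other $d-1$, we obtain
\[
\frac1q\sum_{b=1}^{q-1}\int_{\T^d}|K(b/q,\bbeta)|^9\dd\bbeta\lesssim N^{(23d-3)/4+\epsilon}.
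\]
Since $\lambda^{16}=(NP)^{4d}$, we infer from \eqref{eq:coset2} that
\[
\Delta(P)\lesssim P^3N^{-2}+N^{(7d-3)/4+\epsilon}P^{3-4d}\lesssim N^{-1/5}+N^{(72-21d)/100+\epsilon}.
\]
For $d\ge4$ this is $O(N^{-1/10})$. The last range thus contributes $O(N^{-1/10}\log N)$, and \eqref{eq:goal} is established.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The estimate \eqref{eq:main} holds for $p=2$ by Parseval's identity, for $p=p_d$ by Theorem \ref{thm:critical}, and for $p=\infty$ by Cauchy's inequality. The first term in \eqref{eq:main} dominates for $p\le p_d$ and the second for $p\ge p_d$. Both exponents are affine functions of $1/p$, so H\"older's inequality supplies all intermediate cases.

Now take $a(\bn)=1$ for $|\bn|\le N$. For a suitable $c>0$, one has $|Ea|\gtrsim N^d$ whenever $|\alpha|\le cN^{-3}$ and $|\bbeta|\le cN^{-1}$. Hence the second term in \eqref{eq:main} is attained. When $d$ is even, the first term is attained by \eqref{eq:linear}.
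\end{proof}

\section{Generalizations}\label{sec:general}

From now on $d\ge1$ is arbitrary, and $\phi\in\Z[x_1,\dots,x_d]$ is a polynomial of degree $3$ whose cubic part we denote by $C$. We say that $\phi$ is \emph{non-singular} when $\nabla C$ has no zero in $\C^d\setminus\{\boldsymbol 0\}$. The associated extension operator is
\[
Ea(\alpha,\bbeta):=\sum_{|\bn|\le N}a(\bn)e(\alpha\phi(\bn)+\bbeta\cdot\bn),
\]
and we retain the notation $w$, $K$, $\mu$ and $p_d$ of Section \ref{sec:proof}.

\begin{theorem}\label{thm:general}
Let $\phi$ be non-singular. Then, whenever $\|a\|_{\ell^2(\Z^d)}=1$ and $\lambda>0$, one has
\begin{equation}\label{eq:weak}
\mu(\lambda)\lesssim N^3\lambda^{-p_d}.
\end{equation}
The estimate \eqref{eq:main} holds for all $p\ge2$ with $p\ne p_d$, and it holds for $p=p_d$ with an extra factor $(\log 2N)^{1/p_d}$. The implicit constants depend on $\phi$ only through $C$.
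\end{theorem}

For $p>p_d$ this is sharp for every $\phi$. For $p<p_d$ it is sharp whenever $\phi$ vanishes on a lattice of rank $d/2$, by the argument leading to \eqref{eq:linear}. In particular, it gives the exact order of the norm for the two-dimensional cubic paraboloid whenever $p\ge 2$ and $p\ne8$.

The kernel $K$ is no longer a product of one-dimensional sums, so Lemma \ref{lem:fourth} is unavailable. We compensate by choosing a modulus with two prime factors, and imposing the auxiliary linear equations only modulo the first of them. This is the $q$-analogue of van der Corput's method, in the form that Heath-Brown \cite{HB94} used to count integral points on hypersurfaces. We first need a familiar fact about the Hessian matrix $H(\bh)$ of $C$; compare \cite{HB83}.

\begin{lemma}\label{lem:rank}
Let $\phi$ be non-singular, let $q$ be a prime that is large in terms of $C$, and let $1\le X<q/2$. Then, for $0\le s\le d$, the number of $\bh\in\Z^d$ with $|\bh|\le X$ for which $H(\bh)$ has rank $d-s$ modulo $q$ is $O(X^{d-s})$.
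\end{lemma}

\begin{proof}
We work over $\overline{\F}_q$. Since $q$ is large, the only zero of $\nabla C$ over this field is the origin. Consider the cone
\[
Z=\{(\bh,\bx):H(\bh)\bx=\boldsymbol 0\}
\]
in affine space of dimension $2d$. As $H(\bx)\bx=2\nabla C(\bx)$, it meets the diagonal only at the origin. Every component of $Z$ contains the origin, so $\dim Z\le d$. Let $Y$ be the variety of those $\bh$ for which $H(\bh)$ has rank at most $d-s$. The fibres of $Z$ above $Y$ have dimension at least $s$, whence $\dim Y\le d-s$. Moreover $Y$ is defined by minors of $H$, so by B\'ezout's inequality the degrees of its components have sum $O(1)$.

Finally, if $\cB\subset\F_q$, then an irreducible variety of dimension $j$ and degree $\delta$ contains at most $\delta|\cB|^j$ points of $\cB^d$. This follows by induction on $j$, on fixing the value of a coordinate that is not constant on the variety. The lemma follows by taking $\cB$ to be the reduction of $\Z\cap[-X,X]$.
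\end{proof}

\begin{lemma}\label{lem:modulus}
Let $\phi$ be non-singular, and suppose that $1\le Q\le N$. Then there is an integer $q\ge Q^3$ such that
\[
K(b/q,\bbeta)\lesssim(NQ)^{d/2}
\]
whenever $1\le b<q$ and $\bbeta\in\T^d$. The implicit constant depends on $\phi$ only through $C$.
\end{lemma}

\begin{proof}
We use Deligne's theorem \cite[Th\'eor\`eme 8.4]{De}. This states that if $q>3$ is prime, and $\psi$ is a cubic polynomial in $d$ variables whose cubic part is non-singular over $\overline{\F}_q$, then the complete sum of $e(\psi(\bx)/q)$ has modulus at most $2^dq^{d/2}$. In combination with Lemma \ref{lem:complete}, it shows that for every large prime $q$ and every $b$ with $q\nmid b$, one has
\begin{equation}\label{eq:deligne}
K(b/q,\bbeta)\lesssim(Nq^{-1/2}+q^{1/2})^d.
\end{equation}
If $Q\le N^{1/2}$, then $NQ\ge Q^3$, and any prime $q$ with $NQ<q\le2NQ$ has the required properties.

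Suppose then that $N^{1/2}<Q\le N$. Choose primes $q_1$ and $q_2$ with
\[
Q<q_1\le2Q\quad\text{and}\quad 2Q^2<q_2\le4Q^2,
\]
and put $q=q_1q_2$. When $q_2\mid b$, the fraction $b/q$ has denominator $q_1$. Since $N<Q^2$, it follows from \eqref{eq:deligne} that $K(b/q,\bbeta)\lesssim(NQ^{-1/2})^d\le(NQ)^{d/2}$.

When $q_2\nmid b$, we split the sum defining $K$ into residue classes modulo $q_1$ and apply Cauchy's inequality. At the price of a factor $q_1^d$, this forces the difference of the two resulting variables to take the shape $q_1\bh$, with $|\bh|\le4N/Q$. The cubic difference now factorizes as
\[
\phi(\bn+q_1\bh)-\phi(\bn)=q_1\psi_\bh(\bn),
\]
where $\psi_\bh$ has integer coefficients, degree at most $2$, and quadratic part $\frac12\bn^TH(\bh)\bn$. We find that
\begin{equation}\label{eq:vdc}
|K(b/q,\bbeta)|^2\le q_1^d\sum_{|\bh|\le4N/Q}|T(\bh)|,
\end{equation}
in which
\[
T(\bh)=\sum_{\bn\in\Z^d}w(\bn+q_1\bh)w(\bn)e(b\psi_\bh(\bn)/q_2).
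\]

Suppose that $H(\bh)$ has rank $d-s$ modulo $q_2$. Being symmetric, it has a principal submatrix of order $d-s$ that is invertible modulo $q_2$. We fix the other $s$ coordinates of $\bn$, for which there are $O(N^s)$ choices. In the remaining variables, the complete sums that occur in Lemma \ref{lem:complete} are non-degenerate Gauss sums, of modulus $q_2^{(d-s)/2}$. Since $N<q_2\le4Q^2$, that lemma gives $T(\bh)\lesssim N^sQ^{d-s}$. On the other hand, Lemma \ref{lem:rank} shows that there are $O((N/Q)^{d-s})$ such vectors $\bh$. Each value of $s$ therefore contributes $O(N^d)$ to the sum in \eqref{eq:vdc}, and we conclude that $|K(b/q,\bbeta)|^2\lesssim(NQ)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In the notation \eqref{eq:param}, the bound \eqref{eq:weak} asserts that $\Delta(P)\lesssim1$. Let $c>0$ be small in terms of $C$. As before, we have $\Delta(P)\le c^{-3}$ for $P\le1/c$, and $\Delta(P)=0$ for $P\ge9N$. For the intermediate values of $P$ we apply Lemma \ref{lem:modulus} with $Q=cP$. This furnishes a modulus $q\ge(cP)^3$ with $|K(b/q,\bbeta)|\le\lambda^2/2$ for $1\le b<q$. By \eqref{eq:coset1} we have $\Delta(P)\le2c^{-3}$, which proves \eqref{eq:weak}.

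When $2\le p<\infty$, we use Parseval's identity on the set where $|Ea|\le N^{d/4}$, and \eqref{eq:weak} on its complement. Thus
\[
\|Ea\|_p^p\lesssim N^{d(p-2)/4}+N^3\int_{N^{d/4}}^{(3N)^{d/2}}\lambda^{p-p_d-1}\dd\lambda .
\]
The last term is $O(N^{d(p-2)/4})$ when $p<p_d$, is $O(N^3\log N)$ when $p=p_d$, and is $O(N^{dp/2-d-3})$ when $p>p_d$. The case $p=\infty$ is trivial.
\end{proof}

The uniformity in the lower order terms of $\phi$ allows us to treat singular polynomials as well.

\begin{theorem}\label{thm:singular}
Suppose that the zero set of $\nabla C$ in $\C^d$ has dimension $\nu$. Then for $p\ge2$ with $p\ne2+12/(d-\nu)$, one has
\[
\|Ea\|_{L^p(\T^{d+1})}\lesssim\Bigl(N^{\frac{d+\nu}2(\frac12-\frac1p)}+N^{\frac d2-\frac{d+3}p}\Bigr)\|a\|_{\ell^2(\Z^d)}.
\]
\end{theorem}

\begin{proof}
By Bertini's theorem, the restriction of $C$ to a generic subspace of dimension $d-\nu$ is non-singular, and we may choose such a subspace defined over $\mathbb Q$. After a unimodular change of variables, which enlarges $N$ by a bounded factor, we may write $\bn=(\bn',\bn'')\in\Z^{d-\nu}\times\Z^\nu$ and suppose that $C(\bn',\boldsymbol0)$ is non-singular. Then
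\[
Ea=\sum_{\bn''}F_{\bn''}(\alpha,\bbeta')e(\bbeta''\cdot\bn''),
\]
where $F_{\bn''}$ is the extension of $a(\cdot,\bn'')$ associated with the polynomial $\phi(\cdot,\bn'')$. The cubic part of this polynomial does not depend on $\bn''$. By Bernstein's inequality in $\bbeta''$, followed by Minkowski's inequality, we have
\[
\|Ea\|_p\lesssim N^{\nu(\frac12-\frac1p)}\Bigl(\sum_{\bn''}\|F_{\bn''}\|_p^2\Bigr)^{1/2}.
\]
It remains only to apply Theorem \ref{thm:general} in dimension $d-\nu$ to each summand.
\end{proof}

\section{Discrete Radon transforms for cubic polynomials}\label{sec:radon}

Let $\phi$ be a non-singular cubic polynomial in $d$ variables. For functions $g$ on $\Z^d\times\Z$, and for $0<\gamma<1$, we consider the operators
\[
R_Ng(\bx,y):=\sum_{|\bn|\le N}g(\bx-\bn,y-\phi(\bn))
\]
and
\[
J_\gamma g(\bx,y):=\sum_{\bn\ne\boldsymbol0}|\bn|^{-d\gamma}g(\bx-\bn,y-\phi(\bn)).
\]
Fractional operators of the second type were studied by Stein and Wainger \cite{SW} for the parabola, and by Pierce \cite{Pi} for positive definite quadratic forms. Sharp $\ell^p$-improving estimates for the quadratic paraboloid are due to Dasu, Demeter and Langowski \cite{DDL}, and polynomial curves are investigated in \cite{DHV,HKLMY}. For these operators the linear subspaces cause no trouble, and Lemma \ref{lem:modulus} leads to sharp conclusions in every dimension.

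\begin{theorem}\label{thm:radon}
Suppose that $1\le p\le r\le\infty$, and that $(1/p,1/r)$ is not the point
\[
Z_d:=\Bigl(\frac{d+3}{d+6},\frac3{d+6}\Bigr).
\]
Then
\begin{equation}\label{eq:improving}
\|R_N\|_{\ell^p\to\ell^r}\asymp N^{\frac dr}+N^{d-\frac dp}+N^{d-(d+3)(\frac1p-\frac1r)}.
\end{equation}
At $Z_d$ the upper bound holds in the restricted weak sense. Furthermore, when $1\le p,r\le\infty$, the operator $J_\gamma$ is bounded from $\ell^p(\Z^{d+1})$ to $\ell^r(\Z^{d+1})$ if and only if
\begin{equation}\label{eq:region}
\frac1r<\gamma,\qquad\frac1p>1-\gamma\qquad\text{and}\qquad\frac1p-\frac1r\ge\frac{d(1-\gamma)}{d+3}.
\end{equation}
\end{theorem}

\begin{proof}
As in \cite{HW}, we work with characteristic functions. Let $\cA$ and $\cB$ be finite non-empty subsets of $\Z^{d+1}$, of respective cardinalities $A$ and $B$, and put $I_N=\langle R_N1_\cA,1_\cB\rangle$. We claim that for every $Q>0$ one has
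\begin{equation}\label{eq:incidence}
I_N\lesssim Q^{-3}AB+(NQ)^{d/2}(AB)^{1/2}.
\end{equation}
For $Q<1$ this follows from the bound $I_N\le AB$, and for $Q>N$ from the bound $I_N\lesssim N^d(AB)^{1/2}$. Otherwise, let $q$ be the modulus supplied by Lemma \ref{lem:modulus}. For $\bx\in\Z^d$ and $t\in\Z/q\Z$, let $u(\bx,t)$ be the square root of the number of points $(\bx,y)\in\cA$ with $y\equiv t\pmod q$. Define $v(\bx,t)$ likewise in terms of $\cB$.

Fix $\bx$, $\bn$ and $t$. The number of $y\equiv t\pmod q$ for which $(\bx,y)\in\cA$ and $(\bx+\bn,y+\phi(\bn))\in\cB$ is at most $u(\bx,t)^2$. It is also at most $v(\bx+\bn,t+\phi(\bn))^2$. On taking the geometric mean of these bounds, we see that
\begin{align*}
I_N&\le\sum_{\bx,\bn,t}w(\bn)u(\bx,t)v(\bx+\bn,t+\phi(\bn))\\
&=\frac1q\sum_{b=0}^{q-1}\int_{\T^d}K(b/q,\bbeta)\,\widehat u(b,\bbeta)\,\overline{\widehat v(b,\bbeta)}\dd\bbeta,
\end{align*}
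where $\widehat u(b,\bbeta)=\sum_{\bx,t}u(\bx,t)e(bt/q+\bbeta\cdot\bx)$. Since $0\le w\le1$, the term with $b=0$ is at most $q^{-1}\|u\|_{\ell^1}\|v\|_{\ell^1}\le Q^{-3}AB$. By Lemma \ref{lem:modulus}, Cauchy's inequality and Parseval's identity, the other terms contribute
\[
\lesssim(NQ)^{d/2}\|u\|_{\ell^2}\|v\|_{\ell^2}=(NQ)^{d/2}(AB)^{1/2}.
\]
This proves \eqref{eq:incidence}. The choice $Q=(ABN^{-d})^{1/(d+6)}$ now yields
\[
I_N\lesssim N^{\frac{3d}{d+6}}(AB)^{\frac{d+3}{d+6}},
\]
which is the restricted weak estimate at $Z_d$.

The operator $R_N$ has norm $O(N^d)$ on $\ell^1$ and on $\ell^\infty$, and norm $1$ from $\ell^1$ to $\ell^\infty$. The Riesz--Thorin theorem therefore gives the upper bound in \eqref{eq:improving} when $(1/p,1/r)$ lies on the boundary of the triangle with vertices $(0,0)$, $(1,1)$ and $(1,0)$. The segments joining $Z_d$ to these vertices divide this triangle into three smaller ones, in each of which a single term of \eqref{eq:improving} dominates. By taking geometric means of the estimates at the vertices, we obtain the restricted weak form of the upper bound throughout each smaller triangle. Every point that remains to be considered is interior to a segment, neither horizontal nor vertical, that lies within one of the three closed triangles. The Marcinkiewicz interpolation theorem \cite[Theorem 1.4.19]{Gr} thus gives the strong estimate there.

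For the lower bound in \eqref{eq:improving}, we test $R_N$ and its adjoint on the characteristic function of a point. We also test $R_N$ on the characteristic function of the box defined by $|\bx|\le2N$ and $|y|\le c_\phi N^3$, with $c_\phi$ a large constant. The same three tests show that the conditions \eqref{eq:region} are necessary for the boundedness of $J_\gamma$.

Suppose conversely that \eqref{eq:region} holds. We have
\[
|J_\gamma g|\lesssim\sum_NN^{-d\gamma}R_N|g|,
\]
where $N$ runs over powers of $2$. If the last inequality in \eqref{eq:region} is strict, then all three exponents in \eqref{eq:improving} are smaller than $d\gamma$, and the series converges in operator norm. This leaves out only the point $Z_d$, which, should it satisfy the strict inequalities, is recovered by interpolation between neighbouring points.

Finally, suppose that the last relation in \eqref{eq:region} is an equality. Then the third exponent in \eqref{eq:improving} equals $d\gamma$, and strictly exceeds the other two. For small $\eta>0$ we may apply \eqref{eq:improving} at the two points $(1/p\pm\eta,1/r\mp\eta)$, and so
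\[
N^{-d\gamma}I_N\lesssim A^{\frac1p}B^{1-\frac1r}\min\biggl\{\frac{AB}{N^{2d+6}},\frac{N^{2d+6}}{AB}\biggr\}^{\eta}.
\]
On summing over powers of $2$, we find that $J_\gamma$ is of restricted weak type $(p,r)$. The points now under consideration form an open segment of slope $1$, so a last application of the Marcinkiewicz theorem along this segment completes the proof.
\end{proof}

\end{document}
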